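\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\pausecc}{\textsf{PauseCC}}
\newcommand{\levelcc}{\textsf{LevelCC}}
\newcommand{\purecc}{\textsf{PureCC}}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\midr}{mid}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
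\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{The Optimal Error of Private Continual Counting\\ on Edit-Neighboring Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two streams are \emph{edit-neighboring} if one arises from the other by an insertion that pushes later elements back by a time step. Andersson, Chaturvedi, Henzinger and Safavi gave an $(\eps,\delta)$-differentially private continual counter for this relation, with error polylogarithmic in the stream length and in $1/\delta$. We determine the optimal error up to constant factors, for every stream length $T$, every bound $n$ on the total count, and all $\eps\le1$ and $0\le\delta\le1/100$.

First, we prove that hiding a shift can be much more expensive than hiding a value. Every online mechanism has error $\Omega(\min\{T,\sqrt{T/\eps},\ln(1+\eps/\delta)/\eps\})$. Under pure differential privacy the optimal error is $\Theta(\min\{T,\sqrt{T/\eps}\})$. A polynomial lower bound was previously known only for mechanisms that add data-independent noise.

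Second, we construct a counter for unbounded streams whose error at time $t$, when the true count is $s_t$, is $O((\ln^2(2+s_t)+\ln(t/\delta))/\eps)$. The earlier bound contains the product $\ln s_t\cdot\ln(1/\delta)$.

Together with two further mechanisms and lower bounds from the standard setting, these results show that the optimal error is that of the standard setting plus one explicit term.
\end{abstract}

\section{Introduction}

Differential privacy (DP) under continual observation \cite{DNPR10,CSS11} concerns mechanisms that publish an output after each element of a sensitive stream. Its basic problem is \emph{continual counting}. The mechanism reads $x_1,x_2,\dots\in[0,1]\cup\{\bot\}$, where $\bot$ marks an empty time step and counts as $0$. At time $t$ it publishes an estimate $y_t$ of $s_t=\sum_{i\le t}x_i$. The whole output sequence must have nearly the same distribution on any two neighboring streams.

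In the standard setting the streams are \emph{swap-neighboring}, meaning that they differ at one position. Andersson, Chaturvedi, Henzinger and Safavi \cite{ACHS26} pointed out that this does not hide participation when arrivals are queued. An extra participant delays everyone behind them by one step, until a $\bot$ absorbs the shift or the stream ends. They call such streams \emph{edit-neighboring}. Their main result \cite[Theorems~1.3 and~1.4]{ACHS26} is an $(\eps,\delta)$-DP counter for this relation whose error, with probability $1-\delta$ and at all times $t$, is
\begin{equation}\label{eq:old}
O\Big(\tfrac1\eps\ln s_t\sqrt{\ln(s_t/\delta)\ln(1/\delta)}+\tfrac1\eps\ln(t/\delta)\Big).
\end{equation}
This bound contains the product $\ln s_t\cdot\ln(1/\delta)$, and it says nothing when $\delta=0$. Their lower bound for edit neighbors applies only to mechanisms that add data-independent noise. It thus leaves open whether an optimal mechanism ever pays more to hide a shift than to hide a swap. We show that it does, and we determine how much.

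\subsection{Our contributions}

\noindent\textbf{I. The optimal error.}
Call a mechanism \emph{$(T,n,\alpha)$-accurate} if $\Pr[\max_{t\le T}|y_t-s_t|\le\alpha]\ge3/4$ on every stream of length $T$ with $s_T\le n$. The case $n=T$ places no restriction on the stream. Let $\opt_{\rm edit}$ be the infimum of $\alpha$ over online $(T,n,\alpha)$-accurate mechanisms that are $(\eps,\delta)$-DP for edit neighbors. Define $\opt_{\rm swap}$ likewise. Privacy is required on all streams, whatever their sum. Throughout the paper,
\[
L=\ln(1+\eps/\delta),\qquad h_u=\ln(2+\eps u),
\]
with $L=1/\delta=\infty$ when $\delta=0$, and
\begin{gather*}
\Tree(n)=\frac{h_n^{3/2}\sqrt{\min\{h_n,L\}}}{\eps},\qquad
\Mon(T)=\min\Big\{\frac{h_T}{\eps},\frac1\delta\Big\},\\
\Shift(T,n)=\min\Big\{\frac L\eps,\sqrt{\frac{n\ln(2T/n)}{\eps}}\Big\}.
\end{gather*}

\begin{theorem}[Main theorem]\label{thm:main}
For all integers $1\le n\le T$, all $0<\eps\le1$ and all $0\le\delta\le\min\{\eps,1/100\}$,
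\begin{align*}
\opt_{\rm edit}&=\Theta\big(\min\{n,\ \Tree(n)+\Mon(T)+\Shift(T,n)\}\big),\\
\opt_{\rm swap}&=\Theta\big(\min\{n,\ \Tree(n)+\Mon(T)\}\big).
\end{align*}
The implied constants are absolute. For $0\le\eps<\delta\le1/100$, the same formulas hold with $\eps$ replaced by $\delta$.
\end{theorem}

Here $\Tree$ is the error of the binary tree mechanism, and $\Mon$ is the cost of monitoring a single threshold online. The second formula is included for comparison. It mostly assembles known results, which we discuss below. The term $\Shift$ is the price of hiding a shift. For $n=T$, fixed $\eps$ and growing $T$, the two optimal errors have the same order exactly when $\ln(1/\delta)=O(\ln^2T)$.

\medskip\noindent\textbf{II. A lower bound for all mechanisms.}
Theorem~\ref{thm:shift} proves the lower bound $\Omega(\min\{n,\Shift(T,n)\})$ for every online mechanism, already on binary streams without $\bot$. Its effect is largest under pure DP.

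\begin{corollary}[Pure DP]\label{cor:pure}
For $n=T$, $\delta=0$ and $0<\eps\le1$, we have $\opt_{\rm edit}=\Theta(\min\{T,\sqrt{T/\eps}\})$.
\end{corollary}

This removes the data-independence hypothesis from the pure-DP case of \cite[Theorem~1.2]{ACHS26}, and shows that the resulting bound is tight. To our knowledge, the best earlier lower bound for arbitrary mechanisms was the $\Omega(\ln^2(\eps T)/\eps)$ inherited from the swap setting.

\medskip\noindent\textbf{III. A better counter for unbounded streams.}
Our principal mechanism, \pausecc{}, needs to know neither $T$ nor $n$.

\begin{theorem}[Upper bound, from Theorems~\ref{thm:acc} and~\ref{thm:priv}]\label{thm:anytime}
Let $0<\delta\le\eps\le1$ and $0<\beta<1$. There is a counter that is $(\eps,\delta)$-DP for edit neighbors and, with probability at least $1-\beta$, satisfies for all $t\ge1$
\[
|y_t-s_t|=O\Big(\Tree(s_t)+\frac{L+h_t+\ln(1/\beta)}{\eps}\Big).
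\]
For $\beta=\delta$, this is in particular $O\big(\frac1\eps(\ln^2(2+s_t)+\ln(t/\delta))\big)$.
\end{theorem}

To compare with \eqref{eq:old}, fix $\eps$. For $\delta=T^{-2}$ and $s_T=\exp(\sqrt{\ln T})$, the bound drops from $\ln^{3/2}T$ to $\ln T$. For dense streams and $\delta=\exp(-\ln^2T)$, it drops from $\ln^3T$ to $\ln^2T$. For dense streams and $\delta\ge T^{-O(1)}$ the two bounds agree, and both are optimal.

\medskip\noindent\textbf{Scope.}
As in \cite{ACHS26}, streams are fixed in advance. We make no claim about adaptively chosen streams or about $\eps>1$, and we have not optimized constants.

\subsection{Related work}

Independently of \cite{ACHS26}, Chan, Shi, Zhao and Zhou \cite{CSZZ26} studied edit neighbors without $\bot$, allowing adaptive inputs. Their buffering wrapper has backlog $O(\frac1\eps\ln t\,\ln(t/\delta))$. They note that its guarantee does not carry over to pure DP. Theorem~\ref{thm:shift} shows that, for counting, no other design avoids this difficulty. Random bin sizes were used earlier to resynchronize neighboring executions \cite{CCMS22,CLNSS23}.

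In the swap setting, the binary tree mechanism is due to \cite{DNPR10,CSS11}, its Gaussian version to \cite{JKT12}, and the private partitioning of sparse streams to \cite{DNRR15}. Bairaktari, Dahl and Larsen \cite{BDL26} proved that the tree mechanism has optimal expected error for small constant $\delta$ and for $\delta=0$. Harrison and Leeman \cite{HL26} proved this for the whole range of $\delta$, so the lower bound $\Tree$ is theirs. The lower bound $\Mon$ is due to Cohen, Lyu, Nelson, Sarl\'os and Stemmer \cite{CLNSS24} for constant $\eps$. They also observed the cutoff at $1/\delta$ for a single threshold. We need the first bound for constant success probability and the second for all $\eps\le1$. Appendix~\ref{app:standard} proves these versions by the methods of those papers.

\section{Technical Overview}

\noindent\textbf{I. Why a shift is expensive.}
Take a stream of randomly placed bursts of $b$ ones, where $b$ is a little more than four times the error. An accurate counter announces each burst by the time it ends. Now delay the whole stream by $b$ steps. This takes only $b$ insertions, however many bursts there are. If $b\ll L/\eps$, group privacy forces the counter to make the same announcements, at the same times, with probability $\Omega(e^{-b\eps})$. On the delayed stream each announcement is a correct \emph{prediction} of a burst that has not yet begun. For dense streams, an online mechanism makes all these predictions with probability $2^{-\Omega(T/b)}$. Hence $b\eps=\Omega(T/b)$.

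\medskip\noindent\textbf{II. The \pausecc{} mechanism.}
We keep the architecture of \cite{ACHS26}. The sparse vector technique cuts the stream at hidden checkpoints, and a noisy count for each checkpoint is published after a noisy delay. As in their analysis, an insertion is absorbed by lengthening the segment after the one that contains it. We start each segment with a pause of random length, which makes this step of the proof immediate.

The gain in accuracy comes from the noise. Delays cannot be negative, so they must be offset by a bound on the noise that fails with probability at most about $\delta$. For tree noise, such a bound multiplies $\ln(1/\delta)$ by the depth of the tree. We instead reweight the entire noise vector by a function of its $\ell_\infty$ norm. The weight is $1$ up to the typical norm, and it falls to $0$ over a further distance $L/\eps$. Each shift that we need to hide changes the norm by at most $1$, so the reweighting costs only a constant factor in privacy.

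\medskip\noindent\textbf{III. The two ends of the range of $\delta$.}
When $\delta$ is large, \levelcc{} replaces the sparse vector tests by thresholds that are uniform on intervals of length $1/\delta$. This removes all dependence on $T$. When $\delta$ is tiny or zero, \purecc{} makes no attempt to resynchronize the streams. It uses only the fact that each prefix sum has sensitivity $1$. A similar reweighting avoids the logarithmic loss of a union bound there.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, $u_+=\max\{u,0\}$ and $s_0=y_0=0$. The distribution $\Lap(b)$ has density $e^{-|z|/b}/(2b)$. The vector $\one_{\ge p}$ has ones at the indices $\ell\ge p$ and zeros elsewhere, and $\one_{>p}=\one_{\ge p+1}$. Unless stated otherwise, $0<\eps\le1$ and $0\le\delta\le\eps$. Consequently
\[
L\ge\ln2,\qquad \eps e^{-L}\le\delta,\qquad L/\eps\le1/\delta .
\]

\medskip\noindent\textbf{Differential privacy.}
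Random variables $X,Y$ are \emph{$(\eps,\delta)$-indistinguishable} if $\Pr[X\in S]\le e^\eps\Pr[Y\in S]+\delta$ for all measurable $S$, and likewise with $X$ and $Y$ exchanged. The same inequalities then hold for expectations of $[0,1]$-valued functions. A mechanism is $(\eps,\delta)$-DP for a relation if its output sequences on any two related streams are $(\eps,\delta)$-indistinguishable. It is \emph{online} if, for each $t$, the law of $(y_1,\dots,y_t)$ depends only on $(x_1,\dots,x_t)$.

We write $X\approx Y$ if $X$ and $Y$ are $(C\eps,C\delta)$-indistinguishable for an absolute constant $C$. This relation is preserved by post-processing and by averaging over a common random variable. Since $\eps\le1$, it can be chained a bounded number of times. It also holds whenever the total variation distance is at most $\delta$. For our mechanisms we prove privacy in the sense of $\approx$. Running them with parameters $(\eps/C,\delta/C)$ then gives $(\eps,\delta)$-DP. This leaves $L$ unchanged and increases each error bound by at most a constant factor.

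\begin{lemma}[Group privacy]\label{lem:group}
If $\cM$ is $(\eps,\delta)$-DP and $x,x'$ are joined by a chain of $k$ neighboring pairs, then $\Pr[\cM(x)\in S]\le e^{k\eps}\Pr[\cM(x')\in S]+\delta_k$, where $\delta_k=\delta\sum_{j=0}^{k-1}e^{j\eps}$. If $\delta\le1/100$ and $k\le\lceil L/(100\eps)\rceil$, then $\delta_k\le1/25$.
\end{lemma}
\begin{proof}
The first claim follows by induction. For the second, assume $\delta>0$. By concavity, $\delta_{k-1}\le\frac\delta\eps\big((1+\eps/\delta)^{1/100}-1\big)\le\frac1{100}$. Hence $\delta_k=\delta+e^\eps\delta_{k-1}\le(1+e)/100$.
\end{proof}

\noindent\textbf{Neighbor relations.}
\begin{definition}[Edit neighbors \cite{ACHS26}]\label{def:edit}
Let $x,x'\in([0,1]\cup\{\bot\})^T$ and $i\in[T]$. Let $j$ be the first index $j\ge i$ with $x_j=\bot$, or $T+1$ if there is none. Then $x'$ is an \emph{insertion neighbor} of $x$ at $i$ if $x'_t=x_{t-1}$ for $i<t\le\min\{j,T\}$, and $x'_t=x_t$ for $t<i$ and for $t>j$. Two streams are \emph{edit neighbors} if one is an insertion neighbor of the other.
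\end{definition}

The case $j=i$ shows that replacing a $\bot$ by a $1$ produces an edit neighbor, as well as a swap neighbor.

Our mechanisms treat $\bot$ as $0$, and we analyze them on infinite streams $x\in[0,1]^\N$ with finitely many nonzero entries. For $v\in[0,1]$, let $\ins(x,i,v)=(x_1,\dots,x_{i-1},v,x_i,x_{i+1},\dots)$. The prefix sums of $x'=\ins(x,i,v)$ satisfy
\begin{equation}\label{eq:ins}
s'_t=s_t\quad(t<i),\qquad s'_t=s_{t-1}+v=s_t+v-x_t\quad(t\ge i).
\end{equation}
Call $\cM$ \emph{insertion-private} if $\cM(x)\approx\cM(\ins(x,i,v))$ for all such $x,i,v$.

\begin{lemma}\label{lem:reduce}
If $\cM$ is online and insertion-private, then $\cM(x)\approx\cM(x')$ for all edit neighbors and all swap neighbors $x,x'$ of any length $T$.
\end{lemma}
\begin{proof}
Extend both streams by zeros, which does not affect the first $T$ outputs. If $j=T+1$ in Definition~\ref{def:edit}, then $x'$ agrees with $\ins(x,i,x'_i)$ up to time $T$. If $j\le T$, deleting position $j$ of $x$ and position $i$ of $x'$ gives the same stream, so we apply insertion privacy twice. For swap neighbors, delete the position at which they differ.
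\end{proof}

\noindent\textbf{Sparse vector technique.}
We use the usual change of variables behind this technique \cite{DNRRV09,LSL17}.

\begin{observation}\label{obs:svt}
Suppose that $|q_r-q'_r|\le1$ for all $r$. Among a collection of tests $q_r+\nu_r\ge\tau_r+\rho$, let $F$ index the successful ones. Every test keeps its outcome if we replace $q$ by $q'$, increase $\rho$ by $1$, and increase $\nu_r$ by $2$ for each $r\in F$.

In particular, let $\rho,\nu_1,\nu_2,\dots$ be independent $\Lap(1/\eps)$ variables, and fix $r\in\N\cup\{\infty\}$. The probability that the first success has index $r$ changes by a factor of at most $e^{3\eps}$ between $q$ and $q'$.
\end{observation}

\section{Mechanism \pausecc}\label{sec:pause}

In this section $\delta>0$. We first state the property of the noise that the mechanism needs.

\begin{definition}
A finite or infinite random real sequence $Z$ is \emph{step-stable} if $Z+c\one_{\ge p}\approx Z$ for all $p\ge1$ and $c\in[-1,1]$.
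\end{definition}

\begin{lemma}[Bounded noise]\label{lem:noise}
There are a step-stable sequence $(Z_\ell)_{\ell\ge1}$ and numbers $0<a_0\le a_1\le\cdots$ such that $|Z_\ell|\le a_\ell$ always holds, and $a_\ell=O(\Tree(\ell/\eps)+L/\eps)$.
\end{lemma}

We prove this in Section~\ref{sec:noise}. Given a failure probability $\beta$, put
\[
w=\lceil1/\eps\rceil,\qquad A=\lceil L/\eps\rceil,\qquad \kappa_{\ell,r}=\tfrac1\eps\ln(6\ell^2r^2/\beta).
\]
Let $\gamma$ be the distribution on $\{0,1,2,\dots\}$ with $\gamma(g)$ proportional to $e^{-\eps|g-A|}$. Its normalizing sum is at least $\sum_{j\ge0}e^{-\eps j}\ge1/\eps$. Hence, for $G\sim\gamma$ and $u\ge0$,
\begin{equation}\label{eq:gamma}
\gamma(0)\le\eps e^{-L}\le\delta,\qquad e^{-\eps}\le\frac{\gamma(g+1)}{\gamma(g)}\le e^\eps,\qquad\Pr[G>A+u]\le e^{-\eps u}.
\end{equation}

\medskip\noindent\textbf{The mechanism.}
Let $Z$ and $W$ be independent copies of the sequence from Lemma~\ref{lem:noise}, and let $t_0=0$. For $\ell=1,2,\dots$, segment $\ell$ runs as follows, with fresh randomness.
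\begin{enumerate}
\item \emph{Pause.} Draw $g_\ell\sim\gamma$ and wait until time $u_\ell=t_{\ell-1}+g_\ell$.
\item \emph{Test.} Draw $\rho_\ell\sim\Lap(1/\eps)$. For $r=1,2,\dots$, at time $u_\ell+rw$, draw $\nu_{\ell,r}\sim\Lap(1/\eps)$ and test whether
\[
s_{u_\ell+rw}-s_{u_\ell}+\nu_{\ell,r}\ \ge\ w+2\kappa_{\ell,r}+\rho_\ell .
\]
Let $r_\ell$ be the index of the first success. The segment ends at the \emph{checkpoint} $t_\ell=u_\ell+r_\ell w$. If no test succeeds, then $r_\ell=t_\ell=\infty$ and there are no further segments.
\item \emph{Schedule.} At time $t_\ell$, store $\widehat t_\ell=t_\ell+\lfloor a_\ell+W_\ell\rfloor$ and $\widehat v_\ell=s_{t_\ell}+Z_\ell$.
\end{enumerate}
The output at time $t$ is $y_t=\widehat v_\ell$ for the largest $\ell$ with $\widehat t_\ell\le t$, and $y_t=0$ if there is no such $\ell$. We always have $t_\ell\le\widehat t_\ell\le t_\ell+2a_\ell$, so the mechanism is online.

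\subsection{Accuracy Guarantee for \pausecc}

\begin{theorem}\label{thm:acc}
With probability at least $1-\beta$, \pausecc{} satisfies, for all $t\ge1$,
\[
|y_t-s_t|=O\big(\Tree(s_t)+(L+h_t+\ln(1/\beta))/\eps\big).
\]
\end{theorem}
\begin{proof}
Consider the event that $|\rho_\ell|\le\kappa_{\ell,1}$, $g_\ell\le A+\kappa_{\ell,1}$ and $|\nu_{\ell,r}|\le\kappa_{\ell,r}$ for all $\ell,r$. It fails with probability at most $\frac\beta6\big(2\cdot\frac{\pi^2}6+(\frac{\pi^2}6)^2\big)<\beta$. Assume that it holds, and fix $t$.

A successful test implies $s_{t_\ell}-s_{u_\ell}\ge w\ge1/\eps$. So the number $m$ of checkpoints in $[1,t]$ satisfies
\begin{equation}\label{eq:count}
m\le\eps s_t .
\end{equation}
A failed test implies $s_{u_\ell+rw}-s_{u_\ell}<w+4\kappa_{\ell,r}$. All indices $\ell,r$ in use by time $t$ are at most $1+\eps t$. Let $\kappa=\frac1\eps\ln(6(1+\eps t)^4/\beta)$. Suppose that $t'\le t$ and $t_j\le t'<t_{j+1}$. Split $(t_j,t']$ into the pause, the steps from its end to the latest test, and fewer than $w$ remaining steps. Some of these parts may be empty. This gives
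\begin{equation}\label{eq:gap}
s_{t'}-s_{t_j}\le A+2w+5\kappa .
\end{equation}

Take $t'=(t-\lceil2a_m\rceil)_+$, with $j$ as above. Let $\ell\le m$ be the index whose value is output at time $t$, with $\ell=0$ if there is none. If $j\ge1$, then $\widehat t_j\le t_j+2a_m\le t$. So $\ell\ge j$ in all cases, and
\[
|y_t-s_t|\le|y_t-s_{t_\ell}|+(s_t-s_{t_j})\le a_m+\lceil2a_m\rceil+A+2w+5\kappa .
\]
By \eqref{eq:count} and Lemma~\ref{lem:noise}, $a_m=O(\Tree(s_t)+L/\eps)$.
\end{proof}

\subsection{Privacy Analysis for \pausecc}

\begin{theorem}\label{thm:priv}
\pausecc{} is insertion-private.
\end{theorem}

Fix $x$ and $x'=\ins(x,i,v)$. For large $\ell$, segment $\ell$ reads only zeros. It can then end only if $|\rho_\ell|>\kappa_{\ell,1}$ or some $|\nu_{\ell,r}|>\kappa_{\ell,r}$, which has probability $O(\ell^{-2})$. So almost surely a run has a finite \emph{trace}
\[
\omega=(g_1,r_1,\dots,g_K,r_K),\qquad r_1,\dots,r_{K-1}<\infty,\quad r_K=\infty .
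\]
There are countably many traces, and each determines all $u_\ell$ and $t_\ell$. Let $P(\omega)$ and $P'(\omega)$ be the probabilities of $\omega$ on $x$ and on $x'$.

Let $p=p(\omega)$ be the first index with $t_p\ge i$. If $p<K$, obtain $f(\omega)$ by increasing $g_{p+1}$ by one. If $p=K$, let $f(\omega)=\omega$. The map $f$ preserves $p$ and $K$, so it is injective.

\begin{lemma}\label{lem:trace}
Every trace satisfies $e^{-4\eps}P(\omega)\le P'(f(\omega))\le e^{4\eps}P(\omega)$. The traces outside the image of $f$ have total $P'$-probability at most $\delta$.
\end{lemma}
\begin{proof}
We have $P(\omega)=\prod_{\ell\le K}\gamma(g_\ell)\pi_\ell$. Here $\pi_\ell$ is the probability that the tests of segment $\ell$, applied to the queries $(s_{u_\ell+rw}-s_{u_\ell})_{r\ge1}$, first succeed at $r_\ell$. We compare these factors with those of $P'(f(\omega))$.
\begin{itemize}
\item For $\ell<p$, the factor $\pi_\ell$ depends only on inputs up to time $t_\ell<i$. It is unchanged.
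\item For $\ell=p$, the time $u_p$ is unchanged. By \eqref{eq:ins}, query $r$ changes by $0$, by $v-x_{u_p+rw}$, or by $x_{u_p}-x_{u_p+rw}$. All three lie in $[-1,1]$. By Observation~\ref{obs:svt}, $\pi_p$ changes by a factor of at most $e^{3\eps}$.
\item For $\ell>p$, the time $u_\ell\ge i$ becomes $u_\ell+1$. By \eqref{eq:ins}, $s'_{u_\ell+1+rw}-s'_{u_\ell+1}=s_{u_\ell+rw}-s_{u_\ell}$. So $\pi_\ell$ is unchanged.
\end{itemize}
The only other factor that can change is $\gamma(g_{p+1})$, and \eqref{eq:gamma} bounds its change by $e^\eps$.

A trace lies outside the image of $f$ exactly when $p<K$ and $g_{p+1}=0$. The events $\{p=\ell<K\}$ are disjoint. Each is determined by the first $\ell$ segments, and is therefore independent of $g_{\ell+1}$. Summing over $\ell$ bounds the probability by $\gamma(0)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priv}]
The output is a function of the list $(\widehat t_\ell,\widehat v_\ell)_{\ell<K}$, and the trace is independent of $(Z,W)$. Compare the run on $x$ with trace $\omega$ to the run on $x'$ with trace $f(\omega)$. If $p=K$, the two lists have the same law. If $p<K$, then \eqref{eq:ins} shows that the second list is the first with $W$ and $Z$ replaced by
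\[
W+\one_{>p}\qquad\text{and}\qquad Z+(v-x_{t_p})\one_{\ge p}+x_{t_p}\one_{>p}.
\]
By three applications of step-stability, the two conditional output laws are $(C\eps,C\delta)$-indistinguishable for an absolute constant $C$.

Fix an output event $S$. Let $Q(\omega)$ and $Q'(\omega)$ be its conditional probabilities on $x$ and on $x'$. By Lemma~\ref{lem:trace} and the injectivity of $f$,
\begin{align*}
\Pr[\cM(x)\in S]&\le\sum_\omega P(\omega)\big(e^{C\eps}Q'(f(\omega))+C\delta\big)\le e^{(C+4)\eps}\Pr[\cM(x')\in S]+C\delta,\\
\Pr[\cM(x')\in S]&\le\delta+\sum_\omega P'(f(\omega))\big(e^{C\eps}Q(\omega)+C\delta\big)\le e^{(C+4)\eps}\Pr[\cM(x)\in S]+(C+1)\delta.\qedhere
\end{align*}
\end{proof}

Theorem~\ref{thm:anytime} follows from Theorems~\ref{thm:acc} and~\ref{thm:priv}, Lemma~\ref{lem:reduce}, and the rescaling in Section~\ref{sec:prelim}.

\begin{remark}[Swap neighbors]\label{rem:swap}
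A simpler version shows that $\opt_{\rm swap}=O(\Tree(n)+h_T/\eps)$, also when $\delta=0$. Set $\beta=1/8$, $g_\ell=0$ and $\widehat t_\ell=t_\ell$. Replace $Z$ by the vector $V$ of Lemma~\ref{lem:tree} below, for the least $D\ge1$ with $2^{D-1}\ge\eps n$, and ignore checkpoints with index above $2^{D-1}$. Accuracy follows from \eqref{eq:count} and from \eqref{eq:gap} with $A=0$. A swap affects the queries of only one segment, so the probability of each trace changes by a factor of at most $e^{3\eps}$. Given the trace, $(s_{t_\ell})_\ell$ changes by some $c\one_{\ge p}$ with $|c|\le1$, and $V+c\one_{\ge p}\approx V$.
\end{remark}

\section{Bounded step-stable noise}\label{sec:noise}

We now prove Lemma~\ref{lem:noise}. We start from the noise of the binary tree mechanism, whose standard analysis is in Appendix~\ref{app:standard}.

\begin{lemma}[Tree noise]\label{lem:tree}
For an integer $D\ge1$, let $R_D=\frac8\eps D^{3/2}\sqrt{\min\{D,L\}}$. There is a random vector $V$ of length $2^{D-1}$ with $\Pr[\|V\|_\infty\le R_D]\ge7/8$, such that $V$ and $V+c\one_{\ge p}$ are $(2\eps,\delta)$-indistinguishable for all $p$ and all $|c|\le1$.
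\end{lemma}

The weight in the next lemma combines the density $e^{-\eps\|z\|_\infty}$ of \cite{HT10,SU16} with a cutoff at the scale of the truncated Laplace distribution \cite{GDGK20}. Bounded noise for unstructured queries was studied in \cite{DK22}.

\begin{lemma}[Reweighting]\label{lem:tilt}
If $\delta>0$, there is a step-stable vector $Z$ of length $2^{D-1}$ that always satisfies $\|Z\|_\infty\le R_D+L/\eps$.
\end{lemma}
\begin{proof}
Let $\eta=\delta/\eps$ and
\[
\phi(z)=\Big((1+\eta)\exp\big(-\eps(\|z\|_\infty-R_D)_+\big)-\eta\Big)_+\in[0,1].
\]
Then $\phi(z)=1$ for $\|z\|_\infty\le R_D$, and $\phi(z)=0$ for $\|z\|_\infty\ge R_D+L/\eps$. Draw $V$ from Lemma~\ref{lem:tree} and accept it with probability $\phi(V)$, repeating until acceptance. Let $Z$ be the accepted vector. Each trial succeeds with probability $\E\phi(V)\ge7/8$, and $Z$ satisfies the norm bound.

Let $u=c\one_{\ge p}$ with $|c|\le1$. The function $\ln(\phi+\eta)$ is $\eps$-Lipschitz in the $\ell_\infty$ norm. Hence
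\[
\phi(z)\le e^\eps\phi(z+u)+(e^\eps-1)\eta\le e^\eps\phi(z+u)+2\delta .
\]
For a measurable set $S$, apply Lemma~\ref{lem:tree} to the $[0,1]$-valued function $\phi\one_S$ to get
\[
\E[\phi(V)\one_S(V+u)]\le e^\eps\,\E[(\phi\one_S)(V+u)]+2\delta\le e^{3\eps}\,\E[(\phi\one_S)(V)]+5\delta .
\]
Dividing by $\E\phi(V)$ gives $\Pr[Z+u\in S]\le e^{3\eps}\Pr[Z\in S]+6\delta$. The reverse inequality is the same statement for $-u$ and $S-u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
For $j\ge0$, let $D_j=2^j\lceil\sqrt L\rceil$. Divide $\N$ into consecutive blocks, where block $j$ has length $2^{D_j-1}$. Give each block an independent vector from Lemma~\ref{lem:tilt}. Let $Z_\ell$ be the coordinate belonging to $\ell$, plus the last coordinates of the vectors of all earlier blocks.

Adding $c\one_{\ge p}$ to the vector of the block containing $p$ raises its last coordinate by $c$. It therefore adds $c\one_{\ge p}$ to the whole sequence $Z$. So $Z$ is step-stable.

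For $\ell$ in block $k$, put $a_\ell=\sum_{j\le k}(R_{D_j}+L/\eps)$, and let $a_0=a_1$. Then $|Z_\ell|\le a_\ell$. Since $L\ge\ln2$, we have $R_{D_0}=\Theta(L/\eps)$. Also $R_{2D}\ge2R_D$, so $a_\ell=O(R_{D_k})$. For $k=0$ this is $O(L/\eps)$. For $k\ge1$ we have $\ell>2^{D_k/2-1}$. Thus $D_k=O(\ln(2+\ell))$, and $R_{D_k}=O(\Tree(\ell/\eps))$.
\end{proof}

\section{The \levelcc{} and \purecc{} mechanisms}

\subsection{Large $\delta$}

\begin{theorem}\label{thm:level}
For $\delta>0$ and every $n$, there is an online insertion-private counter whose error is always $O(\Tree(n)+1/\delta)$ as long as $s_t\le n$.
\end{theorem}
\begin{proof}
Let $m=\lceil\eps n\rceil$, $a=a_m$ and $B=2a+1/\delta+1$. Then $B=O(\Tree(n)+1/\delta)$ and $mB\ge n$. The mechanism \levelcc{} draws $Z$ and $W$ as before, and independent $U_1,\dots,U_m$ uniform on $[0,1/\delta]$. For $z>0$ let $\tau(z)=\min\{t:s_t\ge z\}$, with $\min\emptyset=\infty$. The mechanism sets
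\[
\theta_\ell=\ell B+Z_\ell+U_\ell,\qquad \widehat t_\ell=\tau(\theta_\ell)+\lfloor a+W_\ell\rfloor,\qquad y_t=B\cdot|\{\ell\in[m]:\widehat t_\ell\le t\}| .
\]
The delays are nonnegative, so it is online. The thresholds $\theta_\ell$ lie in the disjoint intervals $J_\ell=[\ell B-a,\ \ell B+a+1/\delta]$.

\emph{Accuracy.} Let $y_t=\ell B$. If $\ell\ge1$, some threshold of index at least $\ell$ has been reached, so $s_t\ge y_t-a$. If $\ell=m$, then $s_t\le n\le y_t$. If $\ell<m$, some $j\le\ell+1$ has $\widehat t_j>t$, and hence $\tau(\theta_j)>t-2a$. Then $s_t<\theta_j+2a+1\le y_t+3B$.

\emph{Privacy.} Let $x'=\ins(x,i,v)$ have hitting times $\tau'$. Put $c=s_{i-1}$ and $\psi(z)=z+v\one[z>c]$. By \eqref{eq:ins},
\[
\tau'(\psi(z))=\tau(z)+\one[z>c].
\]
Write $\cM(x;\theta)$ for the output with thresholds $\theta$, and apply $\psi$ to vectors coordinatewise. For fixed $\theta$, the vector $(\one[\theta_\ell>c])_\ell$ has the form $\one_{\ge j}$, because the thresholds increase. Step-stability of $W$ gives $\cM(x;\theta)\approx\cM(x';\psi(\theta))$. It remains to prove that $\psi(\theta)\approx\theta$.

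Let $p$ be the first index with $\max J_p>c$. If there is none, then $\psi(\theta)=\theta$. Otherwise $\psi(\theta)$ and $\theta+v\one_{>p}$ agree outside coordinate $p$. Condition on all variables except $U_p$. Then $\theta_p$ has density $\delta$ on an interval. Since $\psi$ is an injective piecewise translation, $\psi(\theta_p)$ has density at most $\delta$. It is supported on that interval extended by $v\le1$. So $\psi(\theta)$ is within total variation distance $\delta$ of $\theta+v\one_{>p}$. Finally, $\theta+v\one_{>p}\approx\theta$ by step-stability of $Z$.
\end{proof}

\subsection{Pure differential privacy}

\begin{theorem}\label{thm:pure}
For $\delta=0$ and all $1\le n\le T$, there is an online insertion-private counter that is $(T,n,\alpha)$-accurate with $\alpha=O(\sqrt{n\ln(2T/n)/\eps})$.
\end{theorem}
\begin{proof}
Let $q=\ln(2T/n)$ and $b=\lceil\sqrt{nq/\eps}\rceil=O(\sqrt{nq/\eps})$. If $b\ge n$, always output $0$. Otherwise put $m=\lfloor T/b\rfloor$ and $c=\lceil n/b\rceil\le2n/b$. The mechanism \purecc{} draws $\rho\sim\Lap(1/\eps)$ and, independently, $\nu\in\R^m$ with density proportional to
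\[
\exp\big(-\tfrac\eps c\|\nu\|_1-\eps\|\nu\|_\infty\big).
\]
It maintains a value $y$, initially $0$. At time $jb$, for $j\in[m]$, it increases $y$ by $b$ if $y<cb$ and $s_{jb}+\nu_j\ge y+\rho$. At each time it outputs the current value of $y$.

\emph{Accuracy.} Let $E=|\rho|+\|\nu\|_\infty$. An increase requires $y\le s_{jb}+E$, so $y_t\le s_t+E+b$ at all times. Conversely, $y_{jb}\ge s_{jb}-E$ by induction on $j$. Indeed, an increase by $b$ keeps pace with the true count, a failed test gives the inequality directly, and $y=cb$ implies $y\ge n\ge s_{jb}$. So the error is at most $E+b$.

The law of $\nu$ is that of $m$ independent $\Lap(c/\eps)$ variables, reweighted by $e^{-\eps\|\nu\|_\infty}$. Before the reweighting,
\[
\Pr[\|\nu\|_\infty\le cq/\eps]=\big(1-\tfrac n{2T}\big)^m\ge e^{-mn/T}\ge e^{-c}.
\]
The mean weight is therefore at least $e^{-cq-c}$. After the reweighting, $\Pr[\|\nu\|_\infty>(cq+c+3)/\eps]\le e^{-3}$. Also $\Pr[|\rho|>3/\eps]=e^{-3}$. So with probability above $3/4$ we have $E=O(cq/\eps)=O(nq/(b\eps))=O(b)$.

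\emph{Privacy.} By \eqref{eq:ins}, an insertion changes each $s_{jb}$ by at most $1$. The set $F\subseteq[m]$ of increases determines the output, the tests that are made, and their thresholds. Moreover $|F|\le c$. By Observation~\ref{obs:svt}, the translation $(\rho,\nu)\mapsto(\rho+1,\nu+2\one_F)$ maps noise that produces $F$ on either stream to noise that produces $F$ on the other. It changes the density by a factor of at most $e^{5\eps}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $\delta\le\min\{\eps,1/100\}$, and $\cM$ is an online $(T,n,\alpha)$-accurate mechanism. Call $\cM$ \emph{weakly private} if it is $(\eps,\delta)$-DP for pairs of streams in $\{\bot,1\}^T$ that differ at one position. Privacy for edit neighbors and privacy for swap neighbors each imply weak privacy.

\begin{lemma}\label{lem:base}
If $\cM$ is weakly private, then $\alpha\ge1/2$ and $\alpha\ge\min\{n,1/\eps\}/400$.
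\end{lemma}
\begin{proof}
Let $k=\min\{n,\lceil1/(200\eps)\rceil\}$. Then $k\eps\le1$ and $k\le\lceil L/(100\eps)\rceil$. Suppose that $\alpha<k/2$. The event $y_T\ge k/2$ has probability at least $3/4$ on $1^k\bot^{T-k}$, and at most $1/4$ on $\bot^T$. Lemma~\ref{lem:group} gives $3/4\le e/4+1/25$, which is false.
\end{proof}

\subsection{The cost of hiding a shift}

\begin{theorem}\label{thm:shift}
If $\cM$ is $(\eps,\delta)$-DP for edit neighbors, then $\alpha=\Omega(\min\{n,\Shift(T,n)\})$.
\end{theorem}
\begin{proof}
Let $b=\lfloor4\alpha\rfloor+1$. By Lemma~\ref{lem:base}, $b\le6\alpha$. If $b>n/2$ or $b>L/(100\eps)$, we are done, so assume neither. Put
\[
Q=\lfloor2T/n\rfloor\ge2,\qquad m=\lfloor n/(2b)\rfloor\ge n/(4b).
\]
Divide the first $mQb\le T$ steps into $m$ \emph{windows}, each consisting of $Q$ \emph{slots} of length $b$. For $0\le k\le m$ and $J\in[Q]^k$, let $x^J\in\{0,1\}^T$ have ones in slot $J_j$ of window $j$ for each $j\le k$, and zeros elsewhere. Its sum is at most $mb\le n$. Let $\tilde x^J$ be $x^J$ with $b$ zeros prepended and its last $b$ entries removed. These streams contain no $\bot$, so $b$ insertions at step $1$ lead from $x^J$ to $\tilde x^J$.

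Say that the output \emph{flags} the slot $(t,t+b]$ if $y_{t+b}-y_t>b/2$. Let $E_J$ be the event that, for each $j\le k$, the first flagged slot of window $j$ is slot $J_j$. Since $2\alpha<b/2$, accuracy gives $\Pr[\cM(x^J)\in E_J]\ge3/4$.

Let $\pi(J)=\Pr[\cM(\tilde x^J)\in E_J]$, which is $1$ for the empty sequence. Fix $J\in[Q]^{k-1}$ and $r\in[Q]$. The event $E_{(J,r)}$ is determined by the outputs up to the end of slot $r$ of window $k$. Until that time the delayed streams $\tilde x^{(J,r)}$ and $\tilde x^J$ coincide. Since $\cM$ is online,
\[
\pi(J,r)=\Pr[\cM(\tilde x^J)\in E_{(J,r)}].
\]
The events $E_{(J,1)},\dots,E_{(J,Q)}$ are disjoint subsets of $E_J$, so $\sum_r\pi(J,r)\le\pi(J)$. By induction, $\sum_{J\in[Q]^m}\pi(J)\le1$. Hence some $J\in[Q]^m$ has $\pi(J)\le Q^{-m}$.

For this $J$, Lemma~\ref{lem:group} gives $3/4\le e^{b\eps}Q^{-m}+1/25$. As $Q^m\ge2$, it follows that $e^{b\eps}\ge0.71\,Q^m\ge Q^{m/2}$. Using $Q\ge\sqrt{2T/n}$, we conclude that
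\[
b\eps\ge\frac m2\ln Q\ge\frac{n\ln(2T/n)}{16\,b},\qquad\text{so}\qquad 6\alpha\ge b\ge\frac14\sqrt{\frac{n\ln(2T/n)}\eps}.\qedhere
\]
\end{proof}

The theorem also holds for mechanisms defined only on $\{0,1\}^T$. In that case, prove Lemma~\ref{lem:base} with the streams $0^T$ and $1^k0^{T-k}$, which are $k$ insertions apart.

\subsection{Proof of the main theorem}

The two remaining lower bounds come from the swap setting. Their proofs are in Appendix~\ref{app:standard}.

\begin{lemma}[After \cite{CLNSS24}]\label{lem:mon}
If $\cM$ is weakly private, then $\alpha=\Omega(\min\{n,\Mon(T)\})$.
\end{lemma}

\begin{lemma}[After \cite{HL26}]\label{lem:hl}
If $\cM$ is weakly private, then $\alpha=\Omega(\min\{n,\Tree(n)\})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\delta\le\eps$. The lower bounds follow from Lemmas~\ref{lem:mon} and~\ref{lem:hl} and Theorem~\ref{thm:shift}.

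For the upper bounds, we use Lemma~\ref{lem:reduce} and rescale the privacy parameters. Outputting $0$ gives error at most $n$. For edit neighbors there are two cases. If $\Shift(T,n)=\sqrt{n\ln(2T/n)/\eps}$, then \purecc{} has error $O(\Shift(T,n))$. Otherwise $\delta>0$ and $\Shift(T,n)=L/\eps$. Then \pausecc{} with $\beta=1/4$ has error $O(\Tree(n)+h_T/\eps+\Shift(T,n))$, and \levelcc{} has error $O(\Tree(n)+1/\delta)$. The better of the two meets the claimed bound. For swap neighbors, use Remark~\ref{rem:swap} if $h_T/\eps\le1/\delta$, and \levelcc{} otherwise.

Now let $\eps<\delta\le1/100$. Every $(\eps,\delta)$-DP mechanism is $(\delta,\delta)$-DP. Every $(\delta/3,\delta/3)$-DP mechanism is $(\eps,\delta)$-DP, because $e^{\delta/3}-1+\delta/3\le\delta$. The formulas at these two parameter pairs agree up to constant factors.
\end{proof}

Corollary~\ref{cor:pure} follows, because $h_T^2=O(\sqrt{\eps T})$ when $\eps T\ge1$, and $\sqrt{T/\eps}>T$ otherwise.

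\begin{thebibliography}{99}\small
\bibitem{ACHS26} J.~D. Andersson, A.~Chaturvedi, M.~Henzinger and R.~Safavi. Edit-neighboring data streams and privacy under continual observation. arXiv:2607.20727, 2026.
\bibitem{BDL26} K.~Bairaktari, M.~E. Dahl and K.~G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.
\bibitem{CCMS22} T-H.~H. Chan, K.-M. Chung, B.~M. Maggs and E.~Shi. Foundations of differentially oblivious algorithms. \emph{J. ACM} 69(4), 2022.
\bibitem{CSS11} T-H.~H. Chan, E.~Shi and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.} 14(3), 2011.
\bibitem{CSZZ26} T-H.~H. Chan, E.~Shi, M.~Zhao and M.~Zhou. Continual learning with participation privacy: an auditable buffering-aggregation recipe. arXiv:2607.07209, 2026.
\bibitem{CLNSS23} E.~Cohen, X.~Lyu, J.~Nelson, T.~Sarl\'os and U.~Stemmer. Optimal differentially private learning of thresholds and quasi-concave optimization. \emph{STOC}, 2023.
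\bibitem{CLNSS24} E.~Cohen, X.~Lyu, J.~Nelson, T.~Sarl\'os and U.~Stemmer. Lower bounds for differential privacy under continual observation and online threshold queries. \emph{COLT}, 2024.
\bibitem{DK22} Y.~Dagan and G.~Kur. A bounded-noise mechanism for differential privacy. \emph{COLT}, 2022.
\bibitem{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi and G.~N. Rothblum. Differential privacy under continual observation. \emph{STOC}, 2010.
\bibitem{DNRR15} C.~Dwork, M.~Naor, O.~Reingold and G.~N. Rothblum. Pure differential privacy for rectangle queries via private partitions. \emph{ASIACRYPT}, 2015.
\bibitem{DNRRV09} C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum and S.~Vadhan. On the complexity of differentially private data release: efficient algorithms and hardness results. \emph{STOC}, 2009.
\bibitem{GDGK20} Q.~Geng, W.~Ding, R.~Guo and S.~Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. \emph{AISTATS}, 2020.
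\bibitem{HT10} M.~Hardt and K.~Talwar. On the geometry of differential privacy. \emph{STOC}, 2010.
\bibitem{HL26} C.~Harrison and E.~Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.
\bibitem{JKT12} P.~Jain, P.~Kothari and A.~Thakurta. Differentially private online learning. \emph{COLT}, 2012.
\bibitem{LSL17} M.~Lyu, D.~Su and N.~Li. Understanding the sparse vector technique for differential privacy. \emph{Proc. VLDB Endow.} 10(6), 2017.
\bibitem{SU16} T.~Steinke and J.~Ullman. Between pure and approximate differential privacy. \emph{J. Privacy and Confidentiality} 7(2), 2016.
\end{thebibliography}

\appendix
\section{Results from the Standard Setting}\label{app:standard}

This appendix adapts known arguments to the parameter ranges and the accuracy notion used above.

\subsection{Tree noise}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Give each dyadic interval $I\subseteq[2^{D-1}]$ an independent variable $\xi_I$, and let $V_\ell=\sum_{I\ni\ell}\xi_I$. Each such sum has $D$ terms. A suffix is a disjoint union of at most $D$ dyadic intervals. So adding $c\one_{\ge p}$ to $V$ amounts to adding $c$ to at most $D$ of the $\xi_I$.

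If $D\le L$, take $\xi_I\sim\Lap(D/\eps)$. This gives $(\eps,0)$-indistinguishability. Since $\E e^{\eps\xi_I/(2D)}=4/3$, Markov's inequality and a union bound give $\Pr[\|V\|_\infty>R_D]\le2^D(4/3)^De^{-4D}\le1/8$.

If $D>L$, take $\xi_I$ to be centered Gaussian with variance $2DL/\eps^2$. Then $\Pr[\|V\|_\infty>R_D]\le2^De^{-16D}\le1/8$. In either direction, the log-likelihood ratio of the shift is distributed as $X=\mu g+\mu^2/2$. Here $g$ is standard normal and $\mu\le\eps/\sqrt{2L}\le\eps$, and we may assume $\mu>0$. The additive privacy term at level $2\eps$ is at most
\[
\E(1-e^{2\eps-X})_+\le\E(X-2\eps)_+\le\E(\mu g-\eps)_+\le\mu e^{-\eps^2/(2\mu^2)}\le\eps e^{-L}\le\delta.\qedhere
\]
\end{proof}

\subsection{Monitoring a threshold}

\begin{proof}[Proof of Lemma~\ref{lem:mon}]
We use the nested intervals of \cite{CLNSS24}, adding $k=\lceil1/\eps\rceil$ ones at a time. Note that $e^{k\eps}\le8$ and $\delta_k\le8k\delta$. If $n\le k$, Lemma~\ref{lem:base} suffices. Otherwise it gives $k=O(\alpha)$. Let $d\ge1$ be an integer with
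\[
dk\le M:=\min\{n,\ 1/(33\delta),\ k\log_{33}(T/k)\}.
\]
We show that $dk\le2\alpha$. This implies $M\le2\alpha+k$, also when no such $d$ exists. Since $h_T/\eps=O(k+k\ln(T/k))$, the lemma follows.

Let $\tau$ be the first time at which $y_t>\alpha$. Start with $x^{(0)}=\bot^T$ and $I_0=[k\,33^d]$. Given $x^{(j)}$ and $I_j$ with $j<d$, split $I_j$ into $33$ equal intervals. Among the last $32$, let $I_{j+1}$ be the one least likely to contain $\tau$ on input $x^{(j)}$. Obtain $x^{(j+1)}$ by writing ones in the first $k$ steps of $I_{j+1}$. These steps come after all earlier ones.

On input $x^{(j)}$, let $p_j=\Pr[\tau\in I_j]$ and $f_j=\Pr[\tau\le\max I_j]$. Accuracy gives $f_0=p_0\le1/4$. Group privacy gives $p_{j+1}\le p_j/4+8k\delta$. The streams $x^{(j)}$ and $x^{(j+1)}$ agree before $I_{j+1}$, and $\cM$ is online, so $f_{j+1}\le f_j+p_{j+1}$. Therefore
\[
f_d\le\frac14+\sum_{j=1}^dp_j\le\frac14+\frac1{12}+\frac{32}3dk\delta\le\frac23 .
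\]
The stream $x^{(d)}$ has $dk\le n$ ones, all by time $\max I_d$. If $dk>2\alpha$, accuracy would force $f_d\ge3/4$.
\end{proof}

\subsection{The tree lower bound}

Harrison and Leeman \cite[Theorem~1]{HL26} state their bound for the expected error. Their method, a clipped midrange score on a four-ary tree, also works for constant success probability. The accumulation of ranges along a tree goes back to \cite{BDL26}.

\begin{proof}[Proof of Lemma~\ref{lem:hl}]
Write $h=h_n$. If $h$ is bounded by a constant, Lemma~\ref{lem:base} suffices. So assume that $h$ is large, and put
\[
\Lambda=\min\{L,h/25600\}\ge\ln2,\qquad k=\lceil\Lambda/(100\eps)\rceil,\qquad d=\lfloor\log_4(n/(21k))\rfloor,\qquad m=4^d .
\]
Then $k\eps\le2\Lambda$, and for large $h$ we have $d\ge h/2\ge12800\Lambda$. Let
\[
\sigma=k+800\alpha/d,\qquad\eta=\exp\big(-k^2d/(800\sigma^2)\big).
\]

\emph{The score.} Consider the complete four-ary tree on the leaves $[m]$. An internal node $u$ has children $u_1,\dots,u_4$, from left to right. For $z\in\R^m$, let $\rng_u$ be the difference, and $\midr_u$ the average, of the maximum and minimum of $z$ on $u$. Let $\Delta_u(z)=\midr_{u_3}-\midr_{u_1}$. Then $\rng_u\ge\frac12(\rng_{u_1}+\rng_{u_3})+|\Delta_u|$ and $\rng_u\ge\frac12(\rng_{u_2}+\rng_{u_4})$. Average these inequalities and telescope along the path to a uniform leaf $I$. This gives
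\begin{equation}\label{eq:range}
\E_I\sum_{u\ni I}|\Delta_u(z)|\le4\|z\|_\infty ,
\end{equation}
where the sum is over the $d$ internal nodes on the path. Let $\varphi$ clip a real number to $[-\sigma,\sigma]$, and define
\[
\Gamma(z,i)=\sum_{u\ni i}\big(\one[i\in u_2]-\one[i\in u_4]\big)\,\varphi(\Delta_u(z)).
\]
For fixed $z$, the terms of $\Gamma(z,I)$ are martingale differences bounded by $\sigma$. By Azuma's inequality,
\begin{equation}\label{eq:azuma}
\Pr_I[\Gamma(z,I)\ge kd/20]\le\eta,\qquad\Pr_I[\Gamma(z,I)\le-kd/20]\le\eta .
\end{equation}

Adding $k\one_{\ge i}$ to $z$ raises $\Delta_u$ by $k$ if $i\in u_2$, and leaves it unchanged if $i\in u_4$. So no term of $\Gamma(z,i)$ decreases. Each node with $i\in u_2$ and $|\Delta_u(z)|\le\sigma-k$ gains $k$. Suppose that $\|z\|_\infty\le\alpha$. By \eqref{eq:range}, the expected number of path nodes with $|\Delta_u|>\sigma-k$ is at most $d/200$. It exceeds $d/10$ with probability at most $1/20$. By Hoeffding's inequality, fewer than $d/5$ path nodes have $I\in u_2$ with probability at most $e^{-d/200}\le1/20$. So the total gain is at least $kd/10$ with probability at least $9/10$, and
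\begin{equation}\label{eq:detect}
\Pr_I[\Gamma(z+k\one_{\ge I},I)\ge kd/20]\ge9/10-\eta\qquad\text{whenever }\|z\|_\infty\le\alpha .
\end{equation}

\emph{The streams.} Divide the first $21km\le n$ steps into $m$ bins of length $21k$. For $c\in\{0,\dots,21k\}^m$, consider the stream with $c_j$ ones at the start of bin $j$, and $\bot$ elsewhere. Let $Y(c)$ and $S(c)$ be the vectors of outputs and of true counts at the ends of the bins. Draw $c$ uniformly from $\{0,\dots,20k-1\}^m$, independently of $I$. Obtain $c^+$ by adding $k$ to $c_I$. By \eqref{eq:azuma},
\[
P_0:=\Pr[\Gamma(Y(c)-S(c),I)\ge kd/20]\le\eta .
\]
The pair $(c^+,I)$ is within total variation distance $1/20$ of $(c,I)$. Moreover $Y(c^+)-S(c)=Y(c^+)-S(c^+)+k\one_{\ge I}$. So accuracy and \eqref{eq:detect} give
\[
P_1:=\Pr[\Gamma(Y(c^+)-S(c),I)\ge kd/20]\ge\tfrac34\cdot\tfrac9{10}-\eta-\tfrac1{20}=\tfrac58-\eta .
\]
Lemma~\ref{lem:group}, applied for each value of $(c,I)$, gives $P_1\le e^{k\eps}P_0+1/25$. Hence $\eta\ge e^{-k\eps}/4\ge e^{-4\Lambda}$. This means that $\sigma\ge k\sqrt{d/(3200\Lambda)}\ge2k$. Therefore
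\[
\alpha=\frac{d(\sigma-k)}{800}\ge\frac{d\sigma}{1600}=\Omega\Big(\frac{k\,d^{3/2}}{\sqrt\Lambda}\Big)=\Omega\Big(\frac{h^{3/2}\sqrt\Lambda}{\eps}\Big)=\Omega(\Tree(n)).\qedhere
\]
\end{proof}

\end{document}
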